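\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\baselineskip=14pt

\title[Unconditional deep-water limit via the Lax pair]
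{A short proof of the unconditional deep-water limit of the
intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Forlano-Li-Zhao (2024) on
unconditional uniqueness for the intermediate long wave equation (ILW) and on
its unconditional convergence to the Benjamin-Ono equation (BO). The proof
treats the line and the circle together and works in $H^s$ for $s>\frac18$,
slightly below their threshold $3-\sqrt{33/4}$. It uses no gauge transform and
no normal form reduction. We show that a distributional solution which lies in
$L^3$ in space-time has a unitary propagator for the BO Lax pair, and we compare
the propagators of two solutions by Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the intermediate long wave
equation (ILW)
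\begin{equation}\label{ILW}
\left\{
\begin{aligned}
&\dt u-\mathcal G_\dl\dx^2u=\dx(u^2),\\
&u|_{t=0}=u_0,
\end{aligned}
\right.
\end{equation}
posed on $\M=\R$ or $\M=\T=\R/(2\pi\Z)$. The number $0<\dl<\infty$ is the depth,
and $\mathcal G_\dl$ is the Fourier multiplier with symbol
$-i(\coth(\dl\xi)-\frac1{\dl\xi})$, taken to be $0$ at $\xi=0$. The equation
describes internal waves in a layered fluid and goes back to \cite{JE,KKD}. As
$\dl\to\infty$, the symbol tends to $-i\operatorname{sgn}\xi$, the symbol of the
Hilbert transform $\HH$. One therefore expects to recover the Benjamin-Ono
equation (BO)
\begin{equation}\label{BO}
\dt u-\HH\dx^2u=\dx(u^2),
\end{equation}
which we regard as the case $\dl=\infty$ of \eqref{ILW}. By a \emph{solution} we
mean a real-valued function which is continuous in time with values in $L^2(\M)$
and satisfies the equation in the sense of distributions.

This deep-water limit was justified for regular data in \cite{ABFS}, in $H^s$ with
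$s>\frac12$ in \cite{Li}, and in $L^2$ in \cite{CLOP}. The last result applies to
solutions in certain auxiliary spaces. Forlano, Li, and Zhao \cite{FLZ} removed
that condition for $s_0<s<\frac12$, where $s_0=3-\sqrt{33/4}\approx0.1277$. Our
purpose is to give a simpler proof of their theorem. Since $\frac18<s_0$, the
following statement contains it.

\begin{theorem}\label{THM:conv}
Let $\M=\R$ or $\T$ and $\frac18<s<1$. Suppose that $u_{0,\dl}\to u_0$ in
$H^s(\M)$ as $\dl\to\infty$. Then \textup{ILW} \eqref{ILW} with data $u_{0,\dl}$
and \textup{BO} \eqref{BO} with data $u_0$ each have exactly one solution in
$C(\R;H^s(\M))$, say $u_\dl$ and $u$. Moreover, $u_\dl\to u$ in
$C([-T,T];H^s(\M))$ as $\dl\to\infty$, for every $T>0$.
\end{theorem}

The central point is uniqueness in all of $C_tH^s$, known as unconditional
uniqueness. For BO, it was proved in $H^{\frac12}(\R)$ by Burq-Planchon
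\cite{BP}, for $s>\frac14$ on $\R$ by Molinet-Pilod \cite{MP}, for $s>\frac16$ on
$\T$ by Kishimoto \cite{Ki}, and for $s>s_0$ in both geometries by
Mo\c{s}incat-Pilod \cite{MoP}. Molinet-Zhu \cite{MZ} have announced the range
$s>\frac1{10}$ for BO on $\R$. For ILW, the results of \cite{MV,CLOP} were
extended to $s>s_0$ in \cite[Theorem 1.2]{FLZ}. We recover that theorem as well.

\begin{theorem}\label{THM:UU}
Let $\M=\R$ or $\T$, $0<\dl\le\infty$, and $s>\frac18$. For every
$u_0\in H^s(\M)$, equation \eqref{ILW} has a solution $u\in C(\R;H^s(\M))$, which
depends continuously on $u_0$, locally uniformly in time. On any interval
$J\ni0$, it is the only solution in $C(J;H^s(\M))$ with data $u_0$.
\end{theorem}

Apart from textbook facts, we quote only the following existence result for
regular data. It plays no role in the proofs of uniqueness and of convergence.

\begin{thmA}
Let $\M=\R$ or $\T$, $0<\dl\le\infty$, and $s\ge1$. There is a continuous map
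$H^s(\M)\to C(\R;H^s(\M))$ which sends each $u_0$ to a solution of \eqref{ILW}.
\end{thmA}

See \cite[Theorem 1.1]{CLOP} for ILW and \cite{MP} for BO. For our theorems with
$s<1$, even the classical existence theory for smooth data \cite{ABFS} suffices.

The proof in \cite{FLZ} applies Tao's gauge transform \cite{Tao} and then two
normal form reductions. It takes the required multilinear estimates from
\cite{MoP} and the convergence from \cite{CLOP}. We keep only its starting point,
due to Ifrim-Saut \cite{IS}: in a moving frame, ILW is BO with a smooth forcing
term. Our argument then has three steps.

\begin{enumerate}
\item A solution in $C_tH^s$, $s>\frac18$, lies in $L^3_{t,x}$ on bounded time
intervals (Lemma~\ref{LEM:L3}). Only this step needs $s>0$.

\item Let $(L_u,P_u)$ be the Lax pair of BO. If $u\in L^3_{t,x}$, then $iP_u$
generates a unitary propagator $U(t)$, and $U^*L_uU$ changes only through the
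forcing (Proposition~\ref{PROP:U}). We prove this by truncating the pair in
frequency so that the error in the Lax equation is cubic in $u$ and contains no
derivative.

\item Given two solutions $u,v$ with propagators $U,V$, put $W=UV^*$. The operator
$L_uW-WL_v$ controls the commutators of $W$ with the frequency shifts. These
commutators in turn control the effect of the forcing on $L_uW-WL_v$. Gronwall's
inequality then gives a Lipschitz bound for $u-v$ in $H^{-3}$
(Proposition~\ref{PROP:stab}), from which both theorems follow.
\end{enumerate}

Several ingredients come from earlier work. The first step is the short-time
Strichartz argument of Koch-Tzvetkov \cite{KT}, which is also what takes
\cite{MoP,FLZ} below $s=\frac16$. The Lax pair originates in \cite{Na,BK}, and we
use the version of Killip-Laurens-Vi\c{s}an \cite{KLV}. Its propagator is well
known for regular solutions; see for instance \cite[Proposition 3.8]{BKV}.
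Commuting the propagator with the shift is the idea behind G\'erard's explicit
formula for BO \cite{Ge}. The kernel in \eqref{TK} and a form of the
finite-shift identity \eqref{shift} appear, for smooth solutions on $\R$, in
Pan-Tian \cite{PT}. Truncated Lax operators are studied in \cite{AL}.

The integrability of BO has also been applied to ILW before. It gives the a priori
bounds of \cite{CFLOP}. Closest in spirit to our paper, Gassot-Laurens \cite{GL}
use the Birkhoff map of BO to obtain well-posedness and the deep-water limit in
$H^s(\T)$, $s>-\frac12$, for limits of smooth solutions. As in \cite{KLV,GL}, we
pass from a weak norm to $H^s$ by equicontinuity. To our knowledge, the new points
here are the corrected truncation in the second step and the comparison in the
third.

\begin{remark}\rm
We actually prove uniqueness in $C([0,T];L^2)\cap L^3([0,T]\times\M)$. For
$s\ge\frac16$, Sobolev embedding thus replaces the first step, and no dispersive
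estimate is needed. The $L^3$ condition makes a cubic flux vanish at high
frequency, much as in the commutator proof of energy conservation for the Euler
equations \cite{CET}. We do not prove unconditional uniqueness in $L^2$, nor do we
address the nonlinear smoothing of the gauged variable obtained in \cite{FLZ}.
\end{remark}

Sections~\ref{SEC:pre}, \ref{SEC:U}, and~\ref{SEC:stab} carry out the three steps
in order. The theorems are proved in Section~\ref{SEC:stab}.

\section{Strichartz estimate and Lax pair}\label{SEC:pre}

\subsection{Notation and preliminary reductions}

We give $\M$ the measure $\frac{dx}{2\pi}$ and set
$\ft u(\xi)=\int_\M e^{-ix\xi}u(x)\frac{dx}{2\pi}$. Frequencies range over $\R$
with Lebesgue measure if $\M=\R$, and over $\Z$ with counting measure if $\M=\T$.
Thus $\|u\|_{L^2}=\|\ft u\|_{L^2}$ and $\ft{uv}=\ft u*\ft v$. We write $D=-i\dx$,
$\jb\xi=(1+\xi^2)^{\frac12}$, and $C_TH^s=C([0,T];H^s(\M))$, and similarly
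$L^p_TH^s$. The inner product $\jb{\cdot,\cdot}$ is linear in its first argument.

For $N\in\N$, let
\[
\Pi=\ind_{[0,\infty)}(D),\qquad \Pi_N=\ind_{[0,N]}(D),\qquad
\Pi_N^\perp=\Pi-\Pi_N .
\]
By the theorem of M.~Riesz, these projections are bounded on $L^3$, uniformly in
$N$. We put $H^\sigma_+=\Pi H^\sigma$ and $L^2_+=H^0_+$. For real $u$, we have
$\|u\|_{H^\sigma}\le\sqrt2\,\|\Pi u\|_{H^\sigma}$. Let
\[
X=\{\phi\in L^\infty_TH^1_+:\ \dt\phi\in L^\infty_TH^{-1}_+\}.
\]
It is standard that $X\subset C_TL^2$ and that, for $\phi,\chi\in X$, the function
$\jb{\phi,\chi}$ is Lipschitz with
\begin{equation}\label{energy}
\tfrac{d}{dt}\jb{\phi,\chi}=\jb{\dt\phi,\chi}+\jb{\phi,\dt\chi}.
\end{equation}

The symmetry $u(t,x)\mapsto u(-t,-x)$ lets us restrict to $t\ge0$. Replacing
$u(t,x)$ by $u(t,x+\dl^{-1}t)$ turns \eqref{ILW} into
\begin{equation}\label{ILW2}
\dt u-\HH\dx^2u=\dx(u^2)+\Q_\dl u ,
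\end{equation}
where $\Q_\dl$ has symbol $2i\xi|\xi|(e^{2\dl|\xi|}-1)^{-1}$ and $\Q_\infty=0$.
This operator preserves real functions, and its symbol shows that
\begin{equation}\label{Q}
\|\Q_\dl\|_{H^{-3}\to H^3}\les\dl^{-2}+\dl^{-8}.
\end{equation}
We therefore study the forced BO equation
\begin{equation}\label{fBO}
\dt u-\HH\dx^2u=\dx(u^2)+f,\qquad f\in C_TH^3\ \text{real-valued}.
\end{equation}
Since $L^1\subset H^{-1}$, every solution of \eqref{fBO} belongs to $C^1_TH^{-2}$.
We call the pair $(u,f)$ \emph{admissible} if $u$ solves \eqref{fBO} on $[0,T]$ and
$u\in L^3([0,T]\times\M)$.

\subsection{Strichartz estimate}

\begin{lemma}\label{LEM:L3}
If $s>\frac18$ and $u\in C_TH^s$ solves \eqref{fBO}, then $(u,f)$ is admissible.
\end{lemma}

\begin{proof}
We first show that, for $0<\tau\le1$,
\begin{equation}\label{Str}
\|e^{itD^2}\phi\|_{L^3([0,\tau]\times\M)}\les\tau^{\frac14}\|\phi\|_{L^2}.
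\end{equation}
We use the counting argument of \cite{Bo}. Take a Schwartz function $\beta$ on $\R$
with $|\beta|\ge1$ on $[0,1]$ and $\ft\beta$ supported in $[-1,1]$. The space-time
Fourier transform of $\beta(t/\tau)(e^{itD^2}\phi)^2$ at $(\omega,\xi)$ is
\[
\int\tau\,\ft\beta\big(\tau(\omega-\eta^2-(\xi-\eta)^2)\big)\,
\ft\phi(\eta)\,\ft\phi(\xi-\eta)\,d\eta .
\]
Here $\eta$ is confined to two intervals of length $O(\tau^{-\frac12})$, which have
measure $O(\tau^{-\frac12})$ in either geometry. Cauchy-Schwarz and Plancherel give
$\|e^{itD^2}\phi\|_{L^4([0,\tau]\times\M)}^4\les\tau^{-\frac12}\,\tau\,\|\phi\|_{L^2}^4$.
The $L^2$ norm over the same set equals $\tau^{\frac12}\|\phi\|_{L^2}$, so
\eqref{Str} follows from
$\|\cdot\|_{L^3}\le\|\cdot\|_{L^2}^{1/3}\|\cdot\|_{L^4}^{2/3}$.

We may assume $s\le1$, and we let constants depend on $u$, $f$, and $T$. For dyadic
$N\ge1$, put $u_N=\ind_{[N,2N)}(D)u$. Cauchy-Schwarz gives
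$|\ft{u^2}(\xi)|\les\jb\xi^{-s}\|u\|_{H^s}^2$. Hence
\[
\|u_N\|_{C_TL^2}\les N^{-s},\qquad
\|(\dt-iD^2)u_N\|_{C_TL^2}\les N^{\frac32-s}.
\]
By Duhamel's formula and \eqref{Str}, we get
$\|u_N\|_{L^3(J\times\M)}\les N^{-\frac38-s}$ on each interval $J\subset[0,T]$ of
length at most $N^{-\frac32}$. Adding the cubes over $O(N^{\frac32})$ such intervals
yields $\|u_N\|_{L^3([0,T]\times\M)}\les N^{\frac18-s}$, which is summable in $N$.
Complex conjugation handles the frequencies $\xi\le-1$, and Bernstein's inequality
handles $|\xi|<1$.
\end{proof}

\subsection{The Lax pair and the shifts}

For real $u\in L^2$, we define operators on functions with nonnegative frequencies
by setting, for $\xi\ge0$,
\begin{equation}\label{TK}
\begin{split}
\ft{T_u\phi}(\xi)&=\int_{\eta\ge0}\ft u(\xi-\eta)\ft\phi(\eta)\,d\eta,\\
\ft{K_u\phi}(\xi)&=\int_{\eta\ge0}\min(\xi,\eta)\,\ft u(\xi-\eta)\ft\phi(\eta)\,d\eta .
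\end{split}
\end{equation}
Thus $T_u\phi=\Pi(u\phi)$. The Lax pair is
\[
L_u=D+T_u,\qquad P_u=D^2+2K_u .
\]
Young's inequality gives
\begin{equation}\label{bds}
\begin{gathered}
\|T_u\phi\|_{L^2}\le\|u\|_{L^2}\|\ft\phi\|_{L^1},\qquad
\|K_u\phi\|_{L^2}\le\|u\|_{L^2}\|\xi\ft\phi\|_{L^1},\\
\|\ft{K_u\phi}\|_{L^\infty}\le\|u\|_{L^2}\|\phi\|_{H^1}.
\end{gathered}
\end{equation}
So $L_u:H^1_+\to L^2_+$, $P_u:H^2_+\to L^2_+$, and $P_u:H^1_+\to H^{-1}_+$ are
bounded. Both operators are symmetric on $H^1_+$, because $u$ is real.

For a frequency $\xi\ge0$, let $S_\xi$ be multiplication by $e^{ix\xi}$ on $L^2_+$.
Its adjoint is given by $\ft{S_\xi^*\phi}(\eta)=\ft\phi(\eta+\xi)$ for $\eta\ge0$.
We have
\[
S_\xi^*S_\xi=I,\qquad S_\xi S_\xi^*=I-\pi_\xi,\qquad\text{where }
\pi_\xi=\ind_{[0,\xi)}(D).
\]
We will shift in steps of size $h$, with the following convention:
\[
h=1,\ \ \eps_h=0\quad\text{on }\T;\qquad\qquad
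0<h\le1,\ \ \eps_h=h^{\frac32}\quad\text{on }\R .
\]
Since $\min(\xi+h,\eta+h)=\min(\xi,\eta)+h$, we have
$S_h^*P_uS_h=P_u+2hL_u+h^2$. Multiplying on the right by $S_h^*$ gives
\begin{equation}\label{shift}
S_h^*P_u=(P_u+2hL_u+h^2)S_h^*+S_h^*P_u\pi_h .
\end{equation}
The last term is small:
\begin{equation}\label{low}
\|P_u\pi_h\|_{L^2\to L^2}\le(1+2\|u\|_{L^2})\,\eps_h .
\end{equation}
On $\T$ this says that $P_u1=0$, and on $\R$ it follows from \eqref{bds}.

\section{The Lax propagator of a rough solution}\label{SEC:U}

Throughout this section, $(u,f)$ is admissible. Implicit constants depend only on
$T$ and on an upper bound for $\|u\|_{C_TL^2}+\|f\|_{C_TH^3}$. In particular, they
do not depend on the $L^3$ norm of $u$. We aim to prove the following.

\begin{proposition}\label{PROP:U}
There is a strongly continuous family $U(t)$, $0\le t\le T$, of unitary operators on
$L^2_+$, with $U(0)=I$ and the following properties.

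\smallskip\noindent
\textup{(i)} $U(t)$ and $U(t)^*$ have norm $\les1$ on $H^\sigma_+$ for
$|\sigma|\le1$. Both families map $X$ to $X$, and $(\dt-iP_u)U\phi=U\dt\phi$ for
$\phi\in X$.

\smallskip\noindent
\textup{(ii)} $(U(t)-I)\pi_h$ and $(U(t)^*-I)\pi_h$ have norm $\les\eps_h$ on
$L^2_+$.

\smallskip\noindent
\textup{(iii)} For $0\le t\le T$,
\begin{align}
U(t)^*L_{u(t)}U(t)&=L_{u(0)}+\int_0^tU^*T_fU\,dt'\qquad\text{on }H^1_+,
\label{conjL}\\
U(t)^*\Pi u(t)&=\Pi u(0)+\int_0^tU^*\Pi f\,dt' .\label{conju}
\end{align}
\end{proposition}

\subsection{The truncated Lax equation}

Consider the following self-adjoint operators on $\Pi_NL^2$:
\begin{gather*}
T_N=\Pi_NT_u\Pi_N,\qquad K_N=\Pi_NK_u\Pi_N,\qquad
G_N=\Pi_NT_u\Pi_N^\perp T_u\Pi_N,\\
L_N=D+T_N,\qquad P_N=D^2+2K_N-2G_N .
\end{gather*}
By \eqref{bds}, they are bounded and norm-continuous in $t$ for each $N$. Also, $L_N$
is $C^1$ in $t$, since it involves only the frequencies $|\xi|\le N$ of
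$u\in C^1_TH^{-2}$. The correction $-2G_N$ in $P_N$ removes a derivative from the
truncation error.

\begin{lemma}\label{LEM:Lax}
With $E_N=2i[G_N,T_N]$, we have
\begin{equation}\label{LaxN}
\dt L_N=i[P_N,L_N]+\Pi_NT_f+E_N\qquad\text{on }\Pi_NL^2 .
\end{equation}
Moreover,
\begin{equation}\label{err}
\lim_{N\to\infty}\int_0^T
\big(\|G_N\|_{H^1\to H^{-1}}+\|E_N\|_{H^1\to H^{-1}}\big)\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
We compare Fourier kernels at $0\le\xi,\eta\le N$. By \eqref{fBO}, the kernel of
$\dt L_N$ is
\[
i(\xi-\eta)|\xi-\eta|\,\ft u(\xi-\eta)+i(\xi-\eta)\,\ft{u^2}(\xi-\eta)
+\ft f(\xi-\eta).
\]
The first term is the kernel of $i[D^2,T_N]+2i[K_N,D]$, because
$|\xi-\eta|=\xi+\eta-2\min(\xi,\eta)$. For the second, let
$m(\zeta)=\min(\xi,\zeta)-\min(\eta,\zeta)$. Then
$m(\zeta)+m(\xi+\eta-\zeta)=\xi-\eta$, while the product
$\ft u(\xi-\zeta)\ft u(\zeta-\eta)$ is invariant under
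$\zeta\mapsto\xi+\eta-\zeta$. Therefore
\[
(\xi-\eta)\,\ft{u^2}(\xi-\eta)
=2\int m(\zeta)\,\ft u(\xi-\zeta)\,\ft u(\zeta-\eta)\,d\zeta ,
\]
and the integral converges absolutely. For $\zeta<0$, we have $m=0$. The range
$0\le\zeta\le N$ gives the kernel of $2[K_N,T_N]$. For $\zeta>N$, we have
$m=\xi-\eta$, so this range gives the kernel of $2[D,G_N]$. Altogether,
\[
\dt L_N=i[D^2+2K_N,L_N]+2i[D,G_N]+\Pi_NT_f .
\]
Substituting $D=L_N-T_N$ in the second commutator proves \eqref{LaxN}.

For $p=2,3$ and $w\in L^p$, let $\rho_{N,p}(w)$ be the norm of
$\phi\mapsto\Pi_N^\perp(w\phi)$ from $H^1$ to $L^p$. Then
$\rho_{N,p}(w)\les\|w\|_{L^p}$. Since $H^1$ is an algebra, we also have
$\rho_{N,p}(w)\les N^{-\frac12}\|w\|_{H^1}$. By density, $\rho_{N,p}(w)\to0$ for
every $w\in L^p$. Now, for $\phi,\chi\in\Pi_NL^2$,
\[
\jb{G_N\phi,\chi}=\jb{\Pi_N^\perp(u\phi),\Pi_N^\perp(u\chi)},\qquad
\jb{G_N\phi,T_N\chi}=\jb{u\,\Pi_N^\perp(u\phi),\Pi_N(u\chi)} .
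\]
H\"older's inequality gives
\[
\|G_N\|_{H^1\to H^{-1}}\le\rho_{N,2}(u)^2,\qquad
\|E_N\|_{H^1\to H^{-1}}\les\|u\|_{L^3}^2\,\rho_{N,3}(u).
\]
As $\|u(t)\|_{L^2}^2+\|u(t)\|_{L^3}^3$ is integrable on $[0,T]$, dominated
convergence proves \eqref{err}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition~\ref{PROP:U}]
(i) For $\kappa\ge1$, \eqref{bds} and Cauchy-Schwarz give
$\|T_u\phi\|_{L^2}\les\kappa^{-\frac12}\|(D+\kappa)\phi\|_{L^2}$. We can thus fix
$\kappa\les1$ such that
\[
\|(L_N+\kappa)\phi\|_{L^2}\sim\|\phi\|_{H^1}\qquad\text{for }\phi\in\Pi_NL^2,
\]
uniformly in $N$ and $t$. The self-adjoint operators $R_N=(L_N+\kappa)^{-1}$ are
then uniformly bounded from $L^2$ to $H^1$ and, by duality, from $H^{-1}$ to $L^2$.

Given $t_0\in[0,T]$ and $\phi_0\in H^1_+$, solve the linear ODE
\begin{equation}\label{phiN}
\dt\phi_N=iP_N\phi_N-R_NE_N\phi_N,\qquad\phi_N(t_0)=\Pi_N\phi_0,
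\end{equation}
in $\Pi_NL^2$. The last term is chosen to cancel the error in \eqref{LaxN}: the
function $\psi_N=(L_N+\kappa)\phi_N$ satisfies
\begin{equation}\label{psiN}
\dt\psi_N=iP_N\psi_N+\Pi_NT_f\phi_N .
\end{equation}
Hence $\big|\frac d{dt}\|\psi_N\|_{L^2}^2\big|\les\|\psi_N\|_{L^2}^2$, and so
\begin{equation}\label{H1}
\|\phi_N\|_{C_TH^1}\les\|\phi_0\|_{H^1}.
\end{equation}
Next, we have
\[
e_N:=(\dt-iP_u)\phi_N=-2i\Pi_N^\perp K_u\phi_N-2iG_N\phi_N-R_NE_N\phi_N .
\]
The last bound in \eqref{bds} shows that
$\|\Pi_N^\perp K_u\|_{H^1\to H^{-1}}\les N^{-\frac12}$. With \eqref{err} and
\eqref{H1}, this gives $e_N\to0$ in $L^1_TH^{-1}$. By \eqref{energy} and the
symmetry of $P_u$,
\[
\|\phi_N-\phi_{N'}\|_{C_TL^2}^2\les
\|(\Pi_N-\Pi_{N'})\phi_0\|_{L^2}^2+\|\phi_0\|_{H^1}\|e_N-e_{N'}\|_{L^1_TH^{-1}} .
\]
Thus $\phi_N$ converges in $C_TL^2$. The limit $\phi$ satisfies
$\sup_t\|\phi(t)\|_{H^1}\les\|\phi_0\|_{H^1}$ and $\phi(t_0)=\phi_0$. Testing
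against $H^2_+$ shows that $\dt\phi=iP_u\phi$, so $\phi\in X$.

By \eqref{energy}, every solution of $\dt\phi=iP_u\phi$ in $X$ has constant $L^2$
norm, and is therefore determined by its value at one time. Since $t_0$ was
arbitrary, $U(t):\phi(0)\mapsto\phi(t)$ is a bijection of $H^1_+$ which preserves the
$L^2$ norm, and $U(t)^{\pm1}$ have norm $\les1$ on $H^1_+$. By density, $U$ extends
to a strongly continuous unitary family on $L^2_+$. Duality and interpolation give
the bounds on $H^\sigma_+$.

For any $\phi\in X$ and $\chi\in H^1_+$, \eqref{energy} gives
$\frac d{dt}\jb{\phi,U\chi}=\jb{(\dt-iP_u)\phi,U\chi}$. This means that
$U^*\phi\in X$ and
\begin{equation}\label{dU}
\dt(U^*\phi)=U^*(\dt-iP_u)\phi .
\end{equation}
In particular, $U^*\chi\in X$, with norm $\les\|\chi\|_{H^1}$. Applying
\eqref{energy} to $\jb{U\phi,\chi}=\jb{\phi,U^*\chi}$ now shows that $U\phi\in X$.
Replacing $\phi$ by $U\phi$ in \eqref{dU} completes the proof of (i).

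\smallskip
(ii) For $\chi\in L^2_+$, apply \eqref{dU} to the time-independent function
$\pi_h\chi$ and use \eqref{low}. This bounds $(U^*-I)\pi_h$. The other bound follows
from $U-I=-U(U^*-I)$.

\smallskip
(iii) Take $t_0=0$, so that $\phi_N\to\phi=U\phi_0$. By \eqref{phiN} and
\eqref{psiN},
\[
\tfrac d{dt}\jb{(L_u+\kappa)\phi_N,\phi_N}=\tfrac d{dt}\jb{\psi_N,\phi_N}
=\jb{T_f\phi_N,\phi_N}-\jb{\phi_N,E_N\phi_N}.
\]
Integrate and let $N\to\infty$. The last term disappears by \eqref{err} and
\eqref{H1}. The others converge, because $L_u$ is symmetric and $\phi_N$ is bounded
in $H^1$ and convergent in $L^2$. As $\|\phi(t)\|_{L^2}$ is constant, we obtain
\[
\jb{L_{u(t)}\phi(t),\phi(t)}=\jb{L_{u(0)}\phi_0,\phi_0}+\int_0^t\jb{T_f\phi,\phi}\,dt' .
\]
Polarization gives \eqref{conjL}.

On $\T$, we have $U1=1$ by (ii), and \eqref{conju} is \eqref{conjL} applied to the
function $1$. On $\R$, we use $\chi_h(x)=h^{-1}\int_0^he^{ix\xi}d\xi$ in place of
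$1$. Here $|\chi_h|\le1$, and $\chi_h\to1$ pointwise and $\|D\chi_h\|_{L^2}\to0$ as
$h\to0$. Thus $L_u\chi_h\to\Pi u$ and $T_f\chi_h\to\Pi f$ in $L^2$, boundedly in
$t$. Also, $\|U\chi_h-\chi_h\|_{L^2}\les\eps_hh^{-\frac12}=h$ by (ii). By
\eqref{conjL},
\[
\jb{U(t)\chi_h,L_{u(t)}\phi(t)}=\jb{\chi_h,L_{u(0)}\phi_0}
+\int_0^t\jb{U\chi_h,T_f\phi}\,dt' .
\]
Replace $U\chi_h$ by $\chi_h$ at a cost of $O(h)$, move $L_u$ and $T_f$ to the first
argument, and let $h\to0$. The result is \eqref{conju} paired with the arbitrary
function $\phi_0\in H^1_+$.
\end{proof}

\section{Comparison of two solutions}\label{SEC:stab}

This section is devoted to the following stability estimate.

\begin{proposition}\label{PROP:stab}
Let $(u,f)$ and $(v,g)$ be admissible. Then, for $0\le t\le T$,
\begin{equation}\label{stab}
\|u(t)-v(t)\|_{H^{-3}}\les\|u(0)-v(0)\|_{L^2}+\int_0^t\|f-g\|_{L^2}\,dt' .
\end{equation}
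The constant depends only on $T$ and on upper bounds for $u,v$ in $C_TL^2$ and for
$f,g$ in $C_TH^3$.
\end{proposition}

Before proving it, we deduce the theorems.

\begin{proof}[Proof of Theorems~\ref{THM:conv} and~\ref{THM:UU}]
By \eqref{Q} and Lemma~\ref{LEM:L3}, the pair $(u,\Q_\dl u)$ is admissible whenever
$u\in C_TH^s$ solves \eqref{ILW2} and $s>\frac18$.

\smallskip\noindent
\emph{Uniqueness.} If $u,v$ are two such solutions with the same data, then
\eqref{stab} and \eqref{Q} give
\[
\|u(t)-v(t)\|_{H^{-3}}\les\int_0^t\|u-v\|_{H^{-3}}\,dt' .
\]
Hence $u=v$. With Theorem~A, this proves Theorem~\ref{THM:UU} for $s\ge1$. From now
on, $\frac18<s<1$.

\smallskip\noindent
\emph{Convergence.} Suppose that either $\dl_n=\dl$ for all $n$, or
$\dl_n\to\dl=\infty$. Let $v_n\in C_TH^s$ solve \eqref{ILW2} with depth $\dl_n$, and
suppose that $v_n(0)$ converges in $H^s$. We claim that $v_n$ converges in $C_TH^s$.
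The limit then solves \eqref{ILW2} with depth $\dl$.

Let $f_n=\Q_{\dl_n}v_n$ and let $U_n$ be the propagator of $(v_n,f_n)$. Since $U_n$
is unitary, \eqref{conju} and \eqref{Q} give
$\|v_n(t)\|_{L^2}\les\|v_n(0)\|_{L^2}+\int_0^t\|v_n\|_{L^2}dt'$, uniformly in $n$.
So $v_n$ is bounded in $C_TL^2$ and $f_n$ is bounded in $C_TH^3$. The constants in
Propositions~\ref{PROP:U} and~\ref{PROP:stab} are therefore uniform in $n$. By
\eqref{stab}, \eqref{Q}, and Gronwall's inequality,
\begin{equation}\label{Cauchy}
\|v_n-v_m\|_{C_TH^{-3}}\les\|v_n(0)-v_m(0)\|_{L^2}
+\|\Q_{\dl_n}-\Q_{\dl_m}\|_{L^2\to L^2}\longrightarrow0
\end{equation}
as $n,m\to\infty$. To control high frequencies, fix $N_0\in\N$ and write
\eqref{conju} as
\[
\Pi v_n(t)=U_n(t)\Pi_{N_0}^\perp v_n(0)
+U_n(t)\Big(\Pi_{N_0}v_n(0)+\int_0^tU_n^*\Pi f_n\,dt'\Big).
\]
Estimating the first term in $H^s$ and the second in $H^1$, we get
\[
\sup_n\|\Pi_N^\perp v_n\|_{C_TH^s}\les
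\sup_n\|\Pi_{N_0}^\perp v_n(0)\|_{H^s}+N_0N^{s-1}.
\]
Letting $N\to\infty$ and then $N_0\to\infty$ shows that the left side tends to zero.
Together with \eqref{Cauchy}, this proves the claim.

\smallskip\noindent
\emph{Conclusion.} Take $\dl_n=\dl$. The claim, applied to the solutions from
Theorem~A with smooth data tending to $u_0$, gives a solution in $C_TH^s$ for every
$T$. Applied to arbitrary convergent data, it gives continuous dependence. This
completes the proof of Theorem~\ref{THM:UU}.

In the setting of Theorem~\ref{THM:conv}, let $\dl_n\to\infty$ be any sequence. The
claim and uniqueness for BO show that $u_{\dl_n}(t,x+\dl_n^{-1}t)\to u(t,x)$ in
$C_TH^s$. Translations converge to the identity uniformly on the compact set
$u([0,T])\subset H^s$. Hence $u_{\dl_n}\to u$ in $C_TH^s$.
\end{proof}

\subsection{Commutators with the shifts}

Let $U$ and $V$ be the propagators of $(u,f)$ and $(v,g)$. Define
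\[
W=UV^*,\qquad A=L_uW-WL_v,\qquad
\alpha(t)=\int_0^t\|A(t')\|_{H^1\to L^2}\,dt' .
\]
The integrand is bounded by Proposition~\ref{PROP:U}\,(i). It is measurable, being
the supremum of countably many measurable functions $|\jb{A\phi,\chi}|$. The next
lemma says that if $W$ nearly intertwines the Lax operators, then $W$ is close to
the identity.

\begin{lemma}\label{LEM:W}
For $0\le t\le T$ and $\chi\in H^3_+$,
\begin{equation}\label{West}
\|(W(t)-I)\chi\|_{L^2}\les\alpha(t)\|\chi\|_{H^3},\qquad
\|[T_{g(t)},W(t)]\|_{H^1\to L^2}\les\alpha(t).
\end{equation}
\end{lemma}

\begin{proof}
We begin with a single shift and show that
\begin{equation}\label{one}
\|[W(t),S_h^*]\|_{H^1\to L^2}\les h\alpha(t)+\eps_h .
\end{equation}
Write $\nabla_u=\dt-iP_u$ and $\nabla_u^h=\dt-i(P_u+2hL_u+h^2)$, and likewise for
$v$. Proposition~\ref{PROP:U}\,(i) gives $\nabla_uW=W\nabla_v$ on $X$. From this and
\eqref{shift}, we obtain
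\[
\nabla_u^hW=W\nabla_v^h-2ihA,\qquad
\nabla_u^hS_h^*=S_h^*\nabla_u+iS_h^*P_u\pi_h ,
\]
and the second identity also holds for $v$. Let $\phi=V\phi_0$ with
$\phi_0\in H^1_+$, so that $\nabla_v\phi=0$ and $\nabla_uW\phi=0$. Then
$\theta=[W,S_h^*]\phi$ belongs to $X$, vanishes at $t=0$, and satisfies
\[
\nabla_u^h\theta=-2ihAS_h^*\phi+iWS_h^*P_v\pi_h\phi-iS_h^*P_u\pi_hW\phi .
\]
Since $P_u+2hL_u+h^2$ is symmetric, \eqref{energy} and \eqref{low} give
\[
\|\theta(t)\|_{L^2}\le\int_0^t\|\nabla_u^h\theta\|_{L^2}\,dt'
\les(h\alpha(t)+\eps_h)\|\phi_0\|_{H^1}.
\]
As $V(t)^{-1}$ is bounded on $H^1_+$, this proves \eqref{one}.

Now fix $t$. Put $Y=W-I$ and $\Gamma_\xi=Y-S_\xi YS_\xi^*$. Then
$\Gamma_h=\pi_hY-S_h[W,S_h^*]$. The adjoint of $\pi_hY$ is
$V(U^*-I)\pi_h+(V-I)\pi_h$, which has norm $\les\eps_h$ on $L^2_+$ by
Proposition~\ref{PROP:U}\,(ii). Thus
$\|\Gamma_h\|_{H^1\to L^2}\les h\alpha+\eps_h$. For $\xi=kh$ with $k\in\N$, we have
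the telescoping sum $\Gamma_\xi=\sum_{j=0}^{k-1}S_{jh}\Gamma_hS_{jh}^*$, and hence
\[
\|\Gamma_\xi\chi\|_{L^2}\les(\alpha+h^{-1}\eps_h)\;
h\sum_{j=0}^{k-1}\|S_{jh}^*\chi\|_{H^1}.
\]
Each summand is at most $\|\chi\|_{H^1}$, and also at most
$\jb{jh}^{-2}\|\chi\|_{H^3}$. On $\T$, we have $\eps_h=0$. On $\R$, we take $h=\xi/k$
and let $k\to\infty$, so that $h^{-1}\eps_h\to0$. In both cases, for every frequency
$\xi\ge0$,
\begin{equation}\label{Gamma}
\|\Gamma_\xi\|_{H^3\to L^2}\les\alpha,\qquad
\|\Gamma_\xi\|_{H^1\to L^2}\les\xi\alpha .
\end{equation}

As $\xi\to\infty$, we have $S_\xi^*\chi\to0$, so $\Gamma_\xi\chi\to Y\chi$ in $L^2$.
This gives the first bound in \eqref{West}. For the second, note that
$[S_\xi,W]=-\Gamma_\xi S_\xi$ and $[S_\xi^*,W]=S_\xi^*\Gamma_\xi$. Since $S_\xi$ has
norm $\les\jb\xi$ on $H^1_+$, \eqref{Gamma} bounds both commutators from $H^1_+$ to
$L^2_+$ by $C\jb\xi^2\alpha$. Finally,
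\[
T_g=\int_{\xi\ge0}\ft g(\xi)S_\xi\,d\xi+\int_{\xi>0}\ft g(-\xi)S_\xi^*\,d\xi
\]
and $\int\jb\xi^2|\ft g(\xi)|\,d\xi\les\|g\|_{H^3}\les1$.
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition~\ref{PROP:stab}]
Let $d(t)$ denote the right side of \eqref{stab}. Subtract the identities
\eqref{conjL} and \eqref{conju} for $v$ from those for $u$. Since $V^*=U^*W$ and
$U=WV$, the result is
\begin{align*}
U^*AV&=T_{u(0)-v(0)}+\int_0^tU^*\big(T_{f-g}W+[T_g,W]\big)V\,dt',\\
U^*(\Pi u-W\Pi v)&=\Pi(u(0)-v(0))+\int_0^tU^*\big(\Pi(f-g)-(W-I)\Pi g\big)\,dt' .
\end{align*}
By \eqref{bds}, Proposition~\ref{PROP:U}\,(i), Lemma~\ref{LEM:W}, and the
monotonicity of $\alpha$,
\[
\|A(t)\|_{H^1\to L^2}+\|\Pi u(t)-W(t)\Pi v(t)\|_{L^2}\les d(t)+\alpha(t).
\]
In particular, $\alpha'\les d+\alpha$ almost everywhere. As $\alpha(0)=0$ and $d$ is
nondecreasing, Gronwall's inequality gives $\alpha\les d$. Since $W$ is unitary,
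$\|(W^*-I)\chi\|_{L^2}=\|(W-I)\chi\|_{L^2}$. Using Lemma~\ref{LEM:W} once more, we
find that, for $\chi\in H^3_+$,
\[
|\jb{\Pi(u-v),\chi}|\le|\jb{\Pi u-W\Pi v,\chi}|+|\jb{\Pi v,(W^*-I)\chi}|
\les d(t)\|\chi\|_{H^3}.
\]
As $u-v$ is real, this proves \eqref{stab}.
\end{proof}

\end{document}
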